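\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}

\title{The roots of unity form a Sidon set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip 16pt

\begin{abstract}
A finite set of complex numbers is quasi-independent if its subset
sums are distinct. By a theorem of Pisier, the roots of unity form a
Sidon set in the discrete plane exactly when every finite set of them
has a quasi-independent subset of proportional size. Ramsey and Graham
established this for the roots whose orders are built from a set of
primes with convergent reciprocal sum, and the general case was left
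open. We prove it
for all roots of unity. When relations with coefficients up to $L$ are
forbidden, we show that the best proportion is asymptotic to
$e^{-\gamma}/(2\log L)$.
\end{abstract}

\maketitle

\section{Introduction}

Regard the complex plane as a discrete group under addition. A set
$E\subset\C$ is a {\it Sidon set} if there is a constant $K$ such that
$$
\sum_{x\in E}|c_x|\le K\sup_{\chi}\Big|\sum_{x\in E}c_x\chi(x)\Big|
$$
for every finitely supported family of complex numbers $(c_x)$, the
supremum being over all characters of that group. Ramsey and Graham
\cite{RG} studied this property for sets of roots of unity. Given a set
$P$ of primes, they proved that the roots whose orders have all their
prime factors in $P$ form a finite union of linearly independent sets
over $\Q$ if and only if $\sum_{p\in P}1/p<\infty$. These roots then
form a Sidon set. Their work leaves undecided the set $W$ of all roots
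of unity, and we know of no later progress on that case.

The question is related to several others. Pisier \cite{P} asked
whether every Sidon set is a finite union of quasi-independent sets
(see also Alon and Erd\H{o}s \cite{AE}), and $W$ is a natural test
case because linear algebra does not apply to it. Sets with distinct
subset sums which are much larger than their rank appear in coin
weighing problems; see Lindstr\"om \cite{L}. Quasi-independent sets and
Sidon sets also arise in recent work on the lonely runner problem
\cite{YGKB}.

We work with an arithmetic form of the question. Let $L\ge 1$ be an
integer. An {\it $L$--relation} on a finite set $A\subset\C$ is a
vector $a\in\{-L,\ldots,L\}^A$ with $\sum_{x\in A}a_xx=0$. The set $A$
is {\it $L$--independent} if its only $L$--relation is zero, and {\it
quasi-independent} if this holds with $L=1$. Let $\Psi_L(A)$ be the
largest size of an $L$--independent subset of $A$, and put
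$$
\delta_L=\inf\left\{\frac{\Psi_L(A)}{|A|}:\; A\subset W,\;
0<|A|<\infty\right\}.
$$
Pisier's theorem \cite{P} (see also Bourgain \cite{B}) states that a
set $E$ of nonzero elements of a discrete abelian group is Sidon if and
only if, for some $\delta>0$, every finite $A\subset E$ has a
quasi-independent subset with at least $\delta|A|$ elements. The
question therefore reads as follows.

\begin{problem}\label{prob}
Is $\delta_1>0$?
\end{problem}

Linear independence selects only a fraction $\varphi(n)/n$ of the
$n$-th roots of unity, and the infimum of this fraction is zero.
Nevertheless the answer is positive. Here $\gamma$ denotes Euler's
constant.

\begin{theorem}\label{thm:main}
The set of all roots of unity is a Sidon set in the discrete plane.
More precisely, for every $L\ge 1$,
$$
0<\delta_L\le\frac{e^{-\gamma}}{2\log(L+1)},
\qquad\mbox{and}\qquad
\lim_{L\to\infty}\delta_L\log L=\frac{e^{-\gamma}}{2}.
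$$
\end{theorem}

Hare and Yang \cite{HY} showed that a Sidon set in a torsion-free group
has proportional $L$--independent subsets for every $L$. Theorem
\ref{thm:main} gives the sharp asymptotics of this proportion for $W$.
It also gives an exponential bound of Littlewood--Offord type which
does not depend on the orders of the roots.

\begin{corollary}
Let $x_1,\ldots,x_m$ be distinct roots of unity and let
$\epsilon_1,\ldots,\epsilon_m$ be independent uniform signs. Then
$\sum\epsilon_jx_j$ takes each value with probability at most
$2^{-\delta_1m}$.
\end{corollary}

Indeed, once the signs outside a quasi-independent subset are fixed, at
most one choice of the other signs yields a given value. We do not
determine $\delta_1$, nor do we decide whether $W$ is a finite union of
quasi-independent sets.

Our tool resembles the {\it Prime Filtering Lemma} of Barajas and
Serra \cite{BS1,BS2}. They sort a set of speeds into levels and build a
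multiplier one digit at a time. Each digit translates one level and
does not disturb the levels already treated, so a separate count on
each level is enough. In Section \ref{sec:pre} we set up levels and
digits with the same property in a cyclotomic ring, and we make an
entropy estimate on each level. Section \ref{sec:prim} shows the method
at work on the upper bound in Theorem \ref{thm:main}. The lower bound
occupies the remaining sections, where the filter is applied once for
each prime factor of the order.

\section{Notation and preliminary results}\label{sec:pre}

The letters $p$ and $q$ denote primes, and logarithms are natural. We
use Mertens' estimates \cite[Theorems 425, 427 and 429]{HW}
\begin{equation}\label{eq:mertens}
\sum_{q<x}\frac{\log q}{q}=\log x+O(1),\qquad
\sum_{q<x}\frac1q=\log\log x+O(1)\qquad(x\ge 3),
\end{equation}
and
\begin{equation}\label{eq:kappa}
\kappa(x):=\prod_{q<x}\Big(1-\frac1q\Big)\sim\frac{e^{-\gamma}}{\log x}
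\qquad(x\to\infty).
\end{equation}
All random variables take finitely many values. We write $H$ for
Shannon entropy and $I$ for mutual information.

Let $U_n$ be the group of $n$-th roots of unity and let
$\omega_q=e^{2\pi\sqrt{-1}/q}$. In this section $n$ is squarefree. Then
$\Z[U_n]$ is the tensor product of the rings $\Z[\omega_q]$, $q\mid n$,
and each $x\in U_n$ is uniquely of the form
$\prod_{q\mid n}\omega_q^{j_q}$ with $0\le j_q<q$. The {\it levels} of
$n$ are the elements of
$$
\mathcal{I}=\prod_{q\mid n}\{1,\ldots,q-1\},
$$
ordered lexicographically. There are $\varphi(n)$ of them, and the roots
$e_i=\prod_{q\mid n}\omega_q^{i_q}$, $i\in\mathcal{I}$, form a basis of
$\Z[U_n]$ over $\Z$. If $Y=\sum y_ie_i$, we call $y_i$ the {\it digit}
of $Y$ at level $i$. For $n=1$ there is a single level, with $e_i=1$.

For $1\le k\le q-1$ and $0\le j\le q-1$ put
$$
f_{q,k}(\omega_q^j)=\left\{
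\begin{array}{ll}
-1/k, & \hbox{ if } j<k,\\
1, & \hbox{ if } j=k,\\
0, & \hbox{ if } j>k.
\end{array}\right.
$$
These $q$ values add up to zero, so they define a $\Q$--linear form on
$\Q(\omega_q)$. Viewed as vectors indexed by $U_q$, the $f_{q,k}$ are
the classical Helmert vectors. They are pairwise orthogonal, and
$f_{q,k}$ has squared length $1+1/k$. For $i\in\mathcal{I}$ let
$F_i:\Q(U_n)\to\Q$ be the tensor product of the forms $f_{q,i_q}$. Then
\begin{equation}\label{eq:orth}
\sum_{x\in U_n}F_i(x)F_j(x)=0\quad(i\neq j),\qquad
\sum_{x\in U_n}F_i(x)^2=w_i:=\prod_{q\mid n}\Big(1+\frac1{i_q}\Big).
\end{equation}
If $j>i$ then $j_q>i_q$ for some $q$, so $F_i(e_j)=0$. Also
$F_i(e_i)=1$. Thus, for $k\in\Z$,
\begin{equation}\label{eq:tri}
F_i(Y+ke_j)=\left\{
\begin{array}{ll}
F_i(Y), & \hbox{ if } j>i,\\
F_i(Y)+k, & \hbox{ if } j=i.
\end{array}\right.
\end{equation}
This is the analogue of the rule which drives the filter in \cite{BS2}.
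It allows us to recover an element of $\Z[U_n]$ from an approximation,
one digit at a time. In the language of lattices, the recovery below is
Babai's nearest plane rounding \cite{Ba}.

\begin{lemma}[Filtering]\label{lem:filter}
Let $n$ be squarefree. Let $Y$ and $T$ be random elements of $\Z[U_n]$
and $\Q(U_n)$ respectively, and put $v_i=\E\,F_i(Y-T)^2$. Then
$$
H(Y\mid T)\le\sum_{i\in\mathcal{I}}
\min\Big\{6\sqrt{v_i},\;\frac12+\log(1+6\sqrt{v_i})\Big\}.
$$
\end{lemma}

\begin{proof}
Let $y_i$ be the digits of $Y$ and set
$$
t_i=F_i(T)-\sum_{j<i}y_jF_i(e_j).
$$
By (\ref{eq:tri}) we have $y_i-t_i=F_i(Y-T)$. Let $[t_i]$ be the integer
nearest to $t_i$, with ties rounded down, and put $D_i=y_i-[t_i]$. As
$y_i$ is an integer, $|t_i-[t_i]|\le|y_i-t_i|$. Hence
$|D_i|\le2|y_i-t_i|$ and $\E D_i^2\le4v_i$.

The number $t_i$ depends only on $T$ and on the digits at levels below
$i$. By induction on the level, $T$ and the $D_i$ determine $Y$.
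Therefore $H(Y\mid T)\le\sum_iH(D_i)$.

It remains to bound the entropy of an integer variable $D$ with
$\E D^2\le4v$. We may assume $v>0$. For $\lambda>0$, Gibbs' inequality
gives
$$
H(D)\le4\lambda v+\log\sum_{k\in\Z}e^{-\lambda k^2}.
$$
The sum is at most $1+2\sum_{k\ge1}e^{-\lambda k}\le1+2/\lambda$, so
the choice $\lambda=(2v)^{-1/2}$ yields
$H(D)\le4\sqrt{2v}\le6\sqrt v$. By comparison with an integral, the sum
is also at most $1+\sqrt{\pi/\lambda}$. The choice $\lambda=1/(8v)$
then yields
$H(D)\le\frac12+\log(1+\sqrt{8\pi v})\le\frac12+\log(1+6\sqrt v)$.
\end{proof}

For the lower bound we need the following special case.

\begin{corollary}\label{cor:filter}
In the setting of Lemma \ref{lem:filter}, suppose that $v_i\le vw_i$
for every $i\in\mathcal{I}$. Then
$$
H(Y\mid T)\le6\,n\sqrt v\,
\exp\Big(\sum_{q\mid n}\frac{\log q-1}{2q}\Big).
$$
\end{corollary}

\begin{proof}
Lemma \ref{lem:filter} gives the bound $6\sqrt v\sum_i\sqrt{w_i}$. The
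sum over $i$ is the product, over $q\mid n$, of
$$
\sum_{k=1}^{q-1}\sqrt{1+\frac1k}\le q-1+\frac{1+\log q}{2}
=q\Big(1+\frac{\log q-1}{2q}\Big).
$$
Now use $1+u\le e^u$.
\end{proof}

\section{The case of primorial order}\label{sec:prim}

A single application of the filter proves the upper bound in Theorem
\ref{thm:main}. Fix $L$, let $n=\prod_{q<y}q$ with $y$ large, and let
$S$ be the set of all sums $\sum_{x\in U_n}a_xx$ with
$a_x\in\{0,\ldots,L\}$. On an $L$--independent set, distinct choices of
such coefficients give distinct sums. Hence
\begin{equation}\label{eq:S}
\Psi_L(U_n)\log(L+1)\le\log|S|.
\end{equation}

Fix one coefficient vector $a$ for each element of $S$. Let $Y$ be
uniform on $S$, let $T=0$, and put $u_i=\E\,F_i(Y)^2/w_i$. Since
$F_i(Y)=\sum_xa_xF_i(x)$, Bessel's inequality and (\ref{eq:orth}) give
$\sum_iu_i\le L^2n$. As $w_i\ge1$, we have
$1+6\sqrt{u_iw_i}\le\sqrt{w_i}\,(1+6\sqrt{u_i})$. By Lemma
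\ref{lem:filter} and the concavity of $\log(1+6\sqrt u)$,
$$
\log|S|=H(Y)\le\frac12\sum_{i\in\mathcal{I}}\log w_i
+\varphi(n)\Big(\frac12+\log\big(1+6L\sqrt{n/\varphi(n)}\big)\Big).
$$
The identity $\prod_{k=1}^{q-1}(1+1/k)=q$ and (\ref{eq:mertens}) show
that
$$
\sum_{i\in\mathcal{I}}\log w_i=\varphi(n)\sum_{q<y}\frac{\log q}{q-1}
=\varphi(n)(\log y+O(1)).
$$
Moreover $\varphi(n)/n=\kappa(y)$. By (\ref{eq:kappa}),
$$
\frac{\log|S|}{n}\le\kappa(y)\Big(\frac12\log y+O_L(\log\log y)\Big)
=\frac{e^{-\gamma}}2+o(1)\qquad(y\to\infty).
$$
Together with (\ref{eq:S}), this gives
$\delta_L\le e^{-\gamma}/(2\log(L+1))$.

\section{Overview of the proof for all roots of unity}\label{sec:ov}

The lower bound rests on the following statement about orders without
small prime factors.

\begin{prop}\label{prop:rough}
There is an absolute constant $C_1\ge3$ with the following property.
Let $0<\tau\le1/4$, $L\ge1$ and $z=C_1L^2\tau^{-8}$. If $n$ is
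squarefree and has no prime factor smaller than $z$, then
$$
\Psi_L(A)\ge(1-3\tau)|A|\qquad\mbox{for every }A\subset U_n.
$$
\end{prop}

We first deduce Theorem \ref{thm:main} from it. Let $A\subset W$ be
finite and choose $N$ with $A\subset U_N$. Let $n$ be the product of the
distinct primes $q\ge z$ which divide $N$. If $\zeta$ generates $U_N$
and $d=\varphi(N)/\varphi(n)$, then $1,\zeta,\ldots,\zeta^{d-1}$ is a
basis of $\Q(U_N)$ over $\Q(U_n)$. In particular the cosets
$\zeta^jU_n$, $0\le j<d$, are disjoint. Their union $V$ satisfies
$$
\frac{|V|}{N}=\frac{\varphi(N)}{N}\cdot\frac{n}{\varphi(n)}
=\prod_{q\mid N,\;q<z}\Big(1-\frac1q\Big)\ge\kappa(z).
$$
By averaging, there is $\rho\in U_N$ with
$|\rho A\cap V|\ge\kappa(z)|A|$. Multiplication by a root of unity
preserves $L$--independence, so Proposition \ref{prop:rough} applies to
each of the sets $\rho A\cap\zeta^jU_n$. A relation on $V$ restricts to
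a relation on each coset. Hence the union of the $d$ resulting
$L$--independent sets is $L$--independent, and
$$
\delta_L\ge(1-3\tau)\,\kappa(C_1L^2\tau^{-8}).
$$
Taking $\tau=1/4$ gives $\delta_L>0$, and $W$ is a Sidon set by Pisier's
theorem. For fixed $\tau$, (\ref{eq:kappa}) gives
$\liminf_{L\to\infty}\delta_L\log L\ge(1-3\tau)e^{-\gamma}/2$. Letting
$\tau\to0$ and using Section \ref{sec:prim}, we obtain the limit in
Theorem \ref{thm:main}.

To prove Proposition \ref{prop:rough} we study random sums. Fix an
integer $s\ge2$ and let $\xi_x$, $x\in U_n$, be independent and uniform
on $\{1,\ldots,s\}$. Their variance is $\sigma^2=(s^2-1)/12$, so
$6\sigma\le2s$. For $A\subset U_n$ put
$$
X(A)=\sum_{x\in A}\xi_xx.
$$
Clearly $H(X(A))\le|A|\log s$, and we shall see that this is nearly an
equality when $z$ is large compared with $s^2$. Section \ref{sec:full}
proves this for $A=U_n$, by adjoining the prime factors of $n$ in
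increasing order. Section \ref{sec:sub} passes to arbitrary subsets and
turns the entropy bound into a large $L$--independent set.

\section{The case $A=U_n$}\label{sec:full}

For squarefree $n$ write $h(n)=H(X(U_n))/n$, so that $h(1)=\log s$. We
first bound the loss caused by one new prime.

\begin{lemma}\label{lem:step}
If $n$ is squarefree and $p\nmid n$, then
$$
h(np)\ge h(n)-\frac{2s}{p^{3/2}}
\exp\Big(\sum_{q\mid n}\frac{\log q-1}{2q}\Big).
$$
\end{lemma}

\begin{proof}
Splitting $U_{np}$ into cosets of $U_n$, we can write
$$
Z:=X(U_{np})=\sum_{j=0}^{p-1}\omega_p^jY_j,
$$
where $Y_0,\ldots,Y_{p-1}$ are independent copies of $X(U_n)$. The
degree of $\omega_p$ over $\Q(U_n)$ is $p-1$. So every linear relation
among $1,\omega_p,\ldots,\omega_p^{p-1}$ over this field has all its
coefficients equal, and $Z$ determines the differences $Y_j-Y_0$. Thus
the pair $(Z,Y_0)$ and the tuple $(Y_0,\ldots,Y_{p-1})$ determine each
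other, which gives
\begin{equation}\label{eq:chain}
H(Z)=p\,H(X(U_n))-H(Y_0\mid Z).
\end{equation}

Let $\mu=\E Y_0\in\Q(U_n)$ and
$$
T=\mu-\frac1p\sum_{j=0}^{p-1}(Y_j-Y_0).
$$
Then $T$ is a function of $Z$, and $Y_0-T=\frac1p\sum_j(Y_j-\mu)$. By
(\ref{eq:orth}), the independent variables $F_i(Y_j)$, $0\le j<p$, have
variance $\sigma^2w_i$. Therefore
$$
\E\,F_i(Y_0-T)^2=\frac{\sigma^2w_i}{p}\qquad(i\in\mathcal{I}).
$$
Corollary \ref{cor:filter} with $v=\sigma^2/p$ now yields
$$
H(Y_0\mid Z)\le H(Y_0\mid T)\le\frac{2sn}{\sqrt p}
\exp\Big(\sum_{q\mid n}\frac{\log q-1}{2q}\Big).
$$
Substitute this in (\ref{eq:chain}) and divide by $np$.
\end{proof}

The factor $\exp(\sum\log q/(2q))$ in Lemma \ref{lem:step} can have
order $\sqrt p$. On its own it would leave the divergent series
$\sum1/p$. The remaining factor $\exp(-\sum1/(2q))$, which reflects the
decay of $\varphi(n)/n$, restores convergence.

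\begin{lemma}\label{lem:full}
There is an absolute constant $C_0$ such that, if $z\ge3$ and $n$ is
squarefree with no prime factor smaller than $z$, then
$$
h(n)\ge\log s-\frac{C_0s}{\sqrt z}.
$$
\end{lemma}

\begin{proof}
Start from $h(1)=\log s$ and apply Lemma \ref{lem:step} to the prime
factors of $n$ in increasing order. Since $\log q>1$ for $q\ge3$, we may
enlarge the sums so that they run over all primes in the relevant
ranges:
$$
\log s-h(n)\le\sum_{p\ge z}\frac{2s}{p^{3/2}}
\exp\Big(\sum_{z\le q<p}\frac{\log q-1}{2q}\Big).
$$
By (\ref{eq:mertens}), the inner sum equals
$$
\frac12\log\frac pz-\frac12\log\frac{\log p}{\log z}+O(1),
$$
with an absolute implied constant. Hence
$$
\log s-h(n)=O\bigg(\frac{s}{\sqrt z}\sum_{p\ge z}\frac1p
\sqrt{\frac{\log z}{\log p}}\,\bigg).
$$
For $k\ge0$, the primes with $z^{2^k}\le p<z^{2^{k+1}}$ have reciprocal
sum $O(1)$, again by (\ref{eq:mertens}). They contribute $O(2^{-k/2})$
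to the last series, which is therefore bounded by an absolute constant.
\end{proof}

\section{The case $A\subset U_n$}\label{sec:sub}

We first show that no subset has less entropy per element than the
whole group. The proof combines the submodularity of the entropy of
sums \cite{KV,M} with the averaging argument of Shearer \cite{CGFS}.

\begin{lemma}\label{lem:subset}
For every $A\subset U_n$ we have $H(X(A))\ge|A|\,h(n)$.
\end{lemma}

\begin{proof}
If $R,R',R''$ are independent random complex numbers, the data
processing inequality gives $I(R;R+R')\ge I(R;R+R'+R'')$, that is,
\begin{equation}\label{eq:submod}
H(R+R')-H(R')\ge H(R+R'+R'')-H(R'+R'').
\end{equation}
List $U_n$ as $x_1,\ldots,x_n$, put $E_k=\{x_1,\ldots,x_k\}$, and let
$\Delta_k=H(X(E_k))-H(X(E_{k-1}))$. Let $B\subset U_n$ and $x_k\in B$.
Apply (\ref{eq:submod}) with $R=\xi_{x_k}x_k$, $R'=X(B\cap E_{k-1})$
and $R''=X(E_{k-1}\setminus B)$. We obtain
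$$
H(X(B\cap E_k))-H(X(B\cap E_{k-1}))\ge\Delta_k.
$$
Summing over $x_k\in B$ gives $H(X(B))\ge\sum_{x_k\in B}\Delta_k$.

Now take $B=\rho A$ with $\rho\in U_n$. The variable $X(\rho A)$ has the
distribution of $\rho X(A)$, and so it has the entropy of $X(A)$. Each
$x_k$ lies in $\rho A$ for exactly $|A|$ values of $\rho$. Summing over
$\rho$, we get
$$
n\,H(X(A))\ge|A|\sum_{k=1}^n\Delta_k=|A|\,n\,h(n). \qedhere
$$
\end{proof}

From now on $\tau$, $L$, $z$ and $n$ are as in Proposition
\ref{prop:rough}, with $C_1=\max\{3,100C_0^2\}$. We choose
$s=\lceil4L/\tau^2\rceil$. Then $s\le5L/\tau^2$, and
\begin{equation}\label{eq:par}
\frac{2L}{s}\le\frac{\tau^2}2,\qquad
\frac{C_0s}{\sqrt z}\le\frac{\tau^2}2.
\end{equation}

\begin{lemma}\label{lem:rel}
A set $A\subset U_n$ of size $m$ has at most $e^{\tau^2m}$
$L$--relations, the zero relation included.
\end{lemma}

\begin{proof}Let $\mathcal{R}$ be the set of $L$--relations on $A$ and let $S$ be the
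set of values of $X(A)$. By Lemmas \ref{lem:full} and \ref{lem:subset}
and by (\ref{eq:par}),
$$
|S|\ge e^{H(X(A))}\ge s^me^{-\tau^2m/2}.
$$
For each $u\in S$ choose $b(u)\in\{1,\ldots,s\}^A$ with
$\sum_xb(u)_xx=u$. For $a\in\mathcal{R}$, the vector $b(u)+a$ still
represents $u$, so it determines first $u$ and then $a$. Its entries lie
in $\{1-L,\ldots,s+L\}$. Hence
$$
|S|\,|\mathcal{R}|\le(s+2L)^m\le s^me^{\tau^2m/2},
$$
and the lemma follows.
\end{proof}

The last step is a random extraction of the kind used by Pisier
\cite{P}.

\begin{proof}[Proof of Proposition \ref{prop:rough}]
Let $A\subset U_n$ and $m=|A|$. We distinguish two cases.

{\it Case 1.\/} $\tau m\le1$.

By Lemma \ref{lem:rel}, the number of $L$--relations on $A$ is at most
$e^{\tau}<2$. Thus $A$ itself is $L$--independent.

{\it Case 2.\/} $\tau m>1$.

Let $t=\lceil\tau m\rceil$ and remove from $A$ a uniformly random subset
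of size $t$. A fixed subset of $A$ with at least $t$ elements is left
untouched with probability at most
$$
(1-t/m)^t\le e^{-t^2/m}\le e^{-\tau^2m}.
$$
By Lemma \ref{lem:rel} there are fewer than $e^{\tau^2m}$ nonzero
$L$--relations on $A$. Hence there is $B\subset A$, with $|B|=m-t$, on
which every $L$--relation has support of size at most $t-1$.

Choose an $L$--relation on $B$ whose support is as large as possible (it
may be empty), and let $B'$ be the complement of this support in $B$. A
nonzero $L$--relation on $B'$ could be added to the chosen one to give
an $L$--relation with larger support. So $B'$ is $L$--independent, and
$$
|B'|\ge m-2t+1>m-2\tau m-1>(1-3\tau)m. \qedhere
$$
\end{proof}

By the reduction in Section \ref{sec:ov}, Theorem \ref{thm:main} is
proved.

\begin{thebibliography}{99}

\bibitem{AE} N. Alon and P. Erd\H{o}s, An application of graph theory to
additive number theory, {\it European J. Combin.} 6 (1985), 201--203.

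\bibitem{Ba} L. Babai, On Lov\'asz' lattice reduction and the nearest
lattice point problem, {\it Combinatorica} 6 (1986), 1--13.

\bibitem{BS1} J. Barajas and O. Serra, Distance graphs with maximum
chromatic number, {\it Discrete Math.} 308 (2008), 1355--1365.

\bibitem{BS2} J. Barajas and O. Serra, The lonely runner with seven
runners, {\it Electron. J. Combin.} 15 (2008), R48.

\bibitem{B} J. Bourgain, Sidon sets and Riesz products, {\it Ann. Inst.
Fourier} 35 (1985), 137--148.

\bibitem{CGFS} F. R. K. Chung, R. L. Graham, P. Frankl and J. B.
Shearer, Some intersection theorems for ordered sets and graphs, {\it J.
Combin. Theory Ser. A} 43 (1986), 23--37.

\bibitem{HW} G. H. Hardy and E. M. Wright, {\it An Introduction to the
Theory of Numbers}, 5th ed., Oxford University Press, 1979.

\bibitem{HY} K. E. Hare and R. Yang, Sidon sets are proportionally Sidon
with small Sidon constants, {\it Canad. Math. Bull.} 62 (2019),
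798--809.

\bibitem{KV} V. A. Kaimanovich and A. M. Vershik, Random walks on
discrete groups: boundary and entropy, {\it Ann. Probab.} 11 (1983),
457--490.

\bibitem{L} B. Lindstr\"om, On a combinatorial problem in number theory,
{\it Canad. Math. Bull.} 8 (1965), 477--490.

\bibitem{M} M. Madiman, On the entropy of sums, {\it Proc. IEEE
Information Theory Workshop} (2008), 303--307.

\bibitem{P} G. Pisier, Arithmetic characterizations of Sidon sets, {\it
Bull. Amer. Math. Soc.} 8 (1983), 87--89.

\bibitem{RG} L. T. Ramsey and C. C. Graham, Planar Sidonicity and
quasi-independence for multiplicative subgroups of the roots of unity,
{\it Pacific J. Math.} 225 (2006), 325--360.

\bibitem{YGKB} H. Yi, K. Gill, R. Kim and B. Bu, Barely lonely runners:
four to seven speeds and short odd relations, arXiv:2610.40694 (2026).

\end{thebibliography}

\end{document}
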